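# Quantum Cryptography Based on Bell Inequalities for Almost Completely Noisy Qudits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a key distribution protocol for entangled $d$-dimensional systems in which neither the source nor the measuring devices are trusted. It is secure against arbitrary attacks at visibility $O((\log d)^2/d)$, which is optimal up to one logarithm. The protocol keeps the measurement settings partly secret. We show that if they are announced, no key can be obtained below a visibility of order $1/\sqrt d$, far inside the region where Bell inequalities are violated.

## I. Introduction

Two parties can communicate in perfect secrecy if they share a sufficiently long random key [1]. Quantum key distribution supplies such a key over an insecure channel. All noise in that channel must be attributed to an eavesdropper, so a basic question is how much noise can be tolerated.

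After the protocol of Bennett and Brassard [2], Ekert proposed to detect the eavesdropper with a Bell inequality [3]. Kaszlikowski, Chang, Oi, Kwek and Oh carried this idea over to qutrits [4]. With trusted measurements, they found that their protocol resists a symmetric incoherent attack for visibility $V>0.6629$. Later work with trusted devices treated optimal cloning attacks [5], the relation to Bell inequalities in higher dimensions [6], coherent attacks [7] and very strong noise [8].

If the devices are untrusted [9], the known thresholds are much higher. Qubit protocols reach $V\approx0.81$ [10]. Rivera-Dean *et al.* certified a key for qutrits down to $V\approx0.86$, and showed that the one-way qudit protocols they considered need $V>0.75$ even as $d\to\infty$ [11]. Parallel protocols [12] have exponentially small security error. Read as protocols for one large state, they therefore suggest a heralded key for $V\ge d^{-c}$ with some small $c>0$.

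Bell violations survive far more noise. The Khot–Vishnoi game [13], with the measurements of Buhrman, Regev, Scarpa and de Wolf [14], detects nonlocality at $V=O((\log d)^2/d)$ [15]. Conversely, there is a local model for projective measurements when $V\le(\frac12+\dots+\frac1d)/(d-1)$ [16]. Every generalized measurement, once depolarized with visibility $0.02$, is a mixture of projective ones [17]. Hence no device-independent protocol that measures one pair at a time can work below a constant times $(\log d)/d$.

We show that security extends almost to this limit. Logarithms are to base two.

**(A)** Let $d=2^n$. Against collective attacks, the device-independent key rate is positive for $V\ge600\,n^2/d$. For fixed $0<\gamma\le1$ and $V\ge d^{\gamma-1}$, it is $\Omega(V\log d)$. This order is optimal even for trusted devices.

**(B)** Against arbitrary attacks, including devices with memory, the rate is positive for $V\ge2^{20}n^2/d$. The security error is exponentially small in the key length.

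**(C)** If the settings are announced, projective measurements give no device-independent key for $V\le1/(2\sqrt d+3)$, even with two-way communication. For generalized measurements the same holds with this bound multiplied by $0.02$.

The thresholds in (A) and (B) extend to all dimensions at the cost of a factor four. They concern large $d$ and do not improve the known numbers for qutrits.

## II. Cryptographic key

The honest source emits

$$\varrho_V=V|\psi\rangle\langle\psi|+(1-V)\frac{I\otimes I}{d^2},\qquad |\psi\rangle=\frac1{\sqrt d}\sum_\mu|\mu\rangle_A|\mu\rangle_B .\tag{1}$$

We take $d=2^n$ and label modes and outcomes by elements of $\mathbb F_2^n$. Each observer has a Hadamard multiport with a phase shifter, set to $0$ or $\pi$, at each input. A setting is a vector $x\in\{\pm1\}^d$, and outcome $a$ corresponds to

$$|x,a\rangle=\frac1{\sqrt d}\sum_\mu x_\mu(-1)^{a\cdot\mu}|\mu\rangle .$$

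Sign vectors are multiplied componentwise, and $h_k$ is the vector with components $(-1)^{k\cdot\mu}$.

Fix $0<\rho<1$ and a subspace $\mathcal K\subseteq\mathbb F_2^n$ with $M$ elements. Once the qudits are inside the laboratories, Alice announces a uniformly random $z\in\{\pm1\}^d$, which is not shown to the devices. She privately chooses a uniform $k\in\mathcal K$ and a vector $\xi$ of independent signs with mean $\rho$. Bob independently chooses $k'$ and $\eta$ in the same way. Their settings, which are never announced, are

$$x=z\,h_k\,\xi,\qquad y=z\,h_{k'}\,\eta .\tag{2}$$

On $|\psi\rangle$, the outcomes $a,b$ have probability

$$\frac1d\Big(\frac1d\sum_\mu\xi_\mu\eta_\mu(-1)^{(a+b+k+k')\cdot\mu}\Big)^2 .$$

The signs $\xi_\mu\eta_\mu$ are independent with mean $t=\rho^2$. Averaging over them and adding the white noise gives

$$P(a,b|k,k')=\frac wd\,\delta_{a+b,\,k+k'}+\frac{1-w}{d^2},\qquad w=Vt^2 .\tag{3}$$

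For $M=d$ this is the Khot–Vishnoi game. Local realism requires $P(a+b=k+k')\le d^{-(1-t)/(1+t)}$ [14]. With $t=1/\ln d$, Eq. (3) violates this inequality for $V>e^2(\ln d)^2/d$.

To obtain a key, Alice announces $a$, and Bob announces whether $a+b\in\mathcal K$. If so, the round *passes*. This sifting resembles the subspace selection of Ref. [8]. Alice's raw key is $k$, and Bob's estimate of it is $\hat k=k'+a+b$. Honest devices pass with probability

$$p=w+(1-w)M/d .\tag{4}$$

In a passing round the error $k+\hat k$ is a mixture: it is zero with weight $w/p$, and uniform on $\mathcal K$ with weight $1-w/p$.

If $d$ is not a power of two, let $d'$ be the largest power of two below it. Each device tests whether its qudit lies in the first $d'$ modes, and otherwise replaces it by the maximally mixed state on those modes. This produces the state (1) in dimension $d'$ with visibility $Vd'/d$. Since $d'>d/2$, it accounts for the factor four mentioned above.

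## III. Eavesdropping

Eve builds the source and both devices. We make the usual assumptions: the laboratories leak nothing, private randomness and classical processing are trusted, the public channel is authenticated, and the devices are not reused after the protocol.

Let $\omega(a,b|x,y)\ge0$ be Eve's unnormalized state for given settings and outcomes. We use only two facts. This state depends on $z,k,k',\xi,\eta$ through $x,y$ alone, and

$$\sum_{a,b}\omega(a,b|x,y)=\omega_0\tag{5}$$

is a fixed state. Our bounds do not depend on the dimension of Eve's system, so by truncation we may take it to be finite.

We give Eve $\theta=\xi\eta$ and $c=k+k'$, and condition on their values. Then $y=x\theta h_c$ is a function of $x$, while $z$ and $k$ remain uniform and independent. The signs $\xi_\mu$ remain independent. Their mean $r_\mu$ is zero if $\theta_\mu=-1$, and otherwise equals

$$r=\frac{2\rho}{1+\rho^2}\le2\sqrt t .$$

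Define $(\mathcal Nf)(z)=\mathbb E_\xi f(z\xi)$ using this conditional distribution.

### Collective attacks

Here the same $\omega$ is used independently in every round. Including the announced outcome $a$, Eve's unnormalized state in a passing round is

$$f(x)=\bigoplus_a\sum_{b\in a+\mathcal K}\omega(a,b|x,y)\ \le\ \omega_0\otimes I_d .\tag{6}$$

Write $\varphi(X)=\mathrm{Tr}\,X\log X$ and $D(X\|Y)=\mathrm{Tr}\,X(\log X-\log Y)$. For uniform $x$, put

$$\mathcal J(f)=\mathbb E\,\varphi(f)-\varphi(\mathbb Ef),\qquad p_{\theta c}=\mathbb E\,\mathrm{Tr}f .$$

Let $\sigma=p_{\theta c}\,\omega_0\otimes I_d/d$. Then $\mathcal J(f)=\mathbb E D(f\|\sigma)-D(\mathbb Ef\|\sigma)$, and the last divergence is nonnegative because its arguments have equal traces. By (6) and operator monotonicity of the logarithm,

$$\mathcal J(f)\le p_{\theta c}\log(d/p_{\theta c}).\tag{7}$$

Thus Eve has little information about the long string $x$, as in bounded-storage cryptography [18]. The private noise removes most of it:

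$$\mathcal J(\mathcal Nf)\le r^2\mathcal J(f).\tag{8}$$

This is a strong data processing inequality of a known type [19], and we include a proof.

For a single bit, $f$ takes two values $A\pm B$. The quantity

$$\mathcal J(A,B)=\tfrac12D(A+B\|A)+\tfrac12D(A-B\|A)$$

is jointly convex. Use $u\ln u=\int_0^\infty\big(\frac u{1+s}-1+\frac s{u+s}\big)ds$ and expand the resolvent. For $|\tau|\le1$ this gives

$$\mathcal J(A,\tau B)=\frac1{\ln2}\sum_{i\ge1}\tau^{2i}\int_0^\infty s\,\mathrm{Tr}\big[(A+s)^{-1}C_s^{2i}\big]\,ds,$$

where $C_s=(A+s)^{-1/2}B(A+s)^{-1/2}$ has norm less than one. Every term is nonnegative, so $\mathcal J(A,\tau B)\le\tau^2\mathcal J(A,B)$.

For many bits, order the coordinates and write $\mathbb E[f|x_{\le\mu}]=A_\mu+x_\mu B_\mu$, where $A_\mu,B_\mu$ depend on $x_{<\mu}$. Telescoping gives $\mathcal J(f)=\sum_\mu\mathbb E\,\mathcal J(A_\mu,B_\mu)$. The corresponding pair for $\mathcal Nf$ is $(\mathcal NA_\mu,r_\mu\mathcal NB_\mu)$. The one-bit bound and joint convexity now prove (8).

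Given $z$ and $k$, Eve holds $g(zh_k)$, where $g=\mathcal Nf$. Her Holevo information about $k$ in a passing round, multiplied by $p_{\theta c}$, is

$$\mathbb E_{z,k}\,\varphi\big(g(zh_k)\big)-\mathbb E_z\,\varphi\big(\mathbb E_k\,g(zh_k)\big)\le\mathcal J(g),$$

by convexity of $\varphi$. Apply (8) and (7), and average over $\theta,c$ using the concavity of $p\log(d/p)$. We obtain

$$\mathcal I_{AE}\le4t\log(d/p),$$

where $p$ is now the observed passing probability.

The mutual information between Alice and Bob satisfies $\mathcal I_{AB}\ge\log M-H(k+\hat k)$. The Devetak–Winter theorem [20] gives $\mathcal I_{AB}-\mathcal I_{AE}$ secret bits per passing round. The key rate per emitted pair therefore obeys

$$K\ \ge\ p\,\big[\log M-H(k+\hat k)-4t\log(d/p)\big].\tag{9}$$

Every quantity on the right can be estimated from a vanishing fraction of the rounds. For the correlations (3) we have $p\ge1/d$, so the last term in the bracket is at most $8tn$.

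First choose $M=8$ and $t=1/(5n)$. If $V\ge600n^2/d$, then $wd\ge24$ and $w/p\ge3/4$. The entropy of the error is at most that of $(\frac{25}{32},\frac1{32},\dots,\frac1{32})$, which is below $1.38$. Hence

$$K\ge p\,(3-1.38-1.6)\ge\frac V{1250\,n^2}>0 .\tag{10}$$

For example, $V=0.23$ suffices at $d=2^{20}$, and $V=5.1\times10^{-4}$ suffices at $d=2^{30}$.

Next let $V\ge d^{\gamma-1}$ and $t=\gamma/32$. For large $d$, take $M$ to be the largest power of two not exceeding $wd$. Then $p\le2w$ and $H(k+\hat k)\le1+(1-w/p)\log M$, so

$$K\ge w\,[\log(wd)-3-16tn]\ge\Big(\frac{\gamma^3}{2048}-o(1)\Big)V\log d .\tag{11}$$

Even with trusted devices, the rate cannot exceed the relative entropy of entanglement [21], which is at most $V\log d$ by convexity. This proves (A).

### Arbitrary attacks

Now $x,y,a,b$ in Eq. (5) are strings covering all $N$ rounds, and $\omega$ is otherwise unrestricted. This description applies if the vectors $z$ are announced after the devices have received all their systems.

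Storage can be avoided at a constant cost in rate. The observers first complete all measurements with independent uniform settings. Alice then samples $k,\xi$ and announces $z=xh_k\xi$. Bob samples $k'$, sets $\eta=yzh_{k'}$, and keeps the round with probability $\prod_\mu\frac{1+\rho\eta_\mu}{1+\rho}$. The kept rounds have the distribution (2) and satisfy (5), also when Eve interacts with the incoming qudits one at a time.

A device with memory can use later outcomes to leak earlier settings [22]. We counter this by announcing outcomes only for a sparse sample chosen afterwards, in the spirit of min-entropy sampling [23]. Memory effects in protocols with post-selection are also treated in Ref. [24], whose results we do not use.

Assume $V\ge2^{20}n^2/d$, let $\ell$ be a multiple of $200$, and set

$$M=2,\quad q=10n,\quad t=\frac1{16q},\quad m=\frac{d\ell}{32},\quad\kappa=4^d,\quad N=m+\ell\,\kappa^2(2\kappa)^{nd/16}.$$

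Then $wd\ge40$ and $r\sqrt q\le\frac12$. After the measurements, Alice and Bob proceed as follows.

1. They choose a uniformly random set $T$ of $m$ rounds and sift only these. The set $S$ consists of the first $\ell$ passing rounds. If there are fewer, they abort. From now on $k,\hat k\in\mathbb F_2^\ell$ denote the raw keys on $S$.
2. Alice announces a uniformly random binary matrix $L$ with $\ell$ columns. It consists of blocks $L_1,L_2,L_3$ with $0.17\ell$, $0.005\ell$ and $0.01\ell$ rows. She also announces $L_1k$ and $L_2k$.
3. Bob looks for a unique string within Hamming distance $\ell/40$ of $\hat k$ that matches $L_1k$, and checks it against $L_2k$. If either step fails, they abort. The final key is $L_3k$.

With honest devices, the expected number of passing rounds is at least $1.25\ell$, and the error probability in each is at most $1/42$. A Hamming ball of radius $\ell/40$ has at most $2^{0.169\ell}$ elements. By the Chernoff and union bounds, the abort probability is $2^{-\Omega(\ell)}$. With any devices, Bob accepts a wrong string with probability at most $2^{-0.005\ell}$.

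To prove secrecy we need two estimates. For a function $F$ whose values are positive operators, define

$$\lambda(F)=\min\{\mathrm{Tr}\,\Sigma:\ F(x)\le\Sigma\text{ for all }x\}.$$

**Fourier estimate.** Let such an $F$ be defined on a cube of signs with the uniform distribution, and let $F^{(j)}$ be the degree-$j$ part of its multilinear expansion. For every even $q\ge2$,

$$\mathbb E\|F^{(j)}\|_1\le q^{j/2}\,(\mathbb E\,\mathrm{Tr}F)^{1-1/q}\,\lambda(F)^{1/q}.\tag{12}$$

The proof uses a matrix version of Weissler's complex two-point inequality [25]. Matrix hypercontractivity was applied to quantum side information in Ref. [26].

*Proof.* Let $\Phi(X)=\|X\|_q^q$, where $\|\cdot\|_q$ is the Schatten norm, and let $\Phi''_X(B)$ be its second derivative in direction $B$. We first show that

$$\Phi''_X(iB)\le(q-1)\,\Phi''_X(B).\tag{13}$$

By unitary invariance and continuity, we may take $X$ diagonal with distinct positive entries $s_u$. Split $B$ into its Hermitian and anti-Hermitian parts $B^+$ and $B^-$. The matrix $\hat X=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix}$ has eigenvalues $\pm s_u$, and $\Phi(X)=\frac12\mathrm{Tr}\,\hat X^q$. Differentiating twice gives

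$$\Phi''_X(B)=q\sum_{u,v}\big(\alpha_{uv}|B^+_{uv}|^2+\beta_{uv}|B^-_{uv}|^2\big),$$

$$\alpha_{uv}=\frac{s_u^{q-1}-s_v^{q-1}}{s_u-s_v},\qquad\beta_{uv}=\frac{s_u^{q-1}+s_v^{q-1}}{s_u+s_v},$$

with $\alpha_{uu}$ defined as a limit. If $s_u/s_v=e^{2\delta}$, then $\alpha_{uv}/\beta_{uv}=\tanh((q-1)\delta)/\tanh\delta$, which lies in $[1,q-1]$. Multiplication by $i$ exchanges the roles of $B^+$ and $B^-$, so (13) follows.

Put $U(s,\tau)=\Phi\big(A+(s+i\tau/\sqrt{q-1})B\big)$. By (13), $U_{\tau\tau}\le U_{ss}$. D'Alembert's formula gives

$$U(0,1)+U(0,-1)-U(1,0)-U(-1,0)=\frac12\iint_{|s|+|\tau|\le1}(U_{\tau\tau}-U_{ss})\le0 .$$

Consequently

$$\Phi(A+\zeta B)+\Phi(A-\zeta B)\le\Phi(A+B)+\Phi(A-B)$$

holds at $\zeta=\pm i/\sqrt{q-1}$, and trivially at $\zeta=\pm1$. By convexity it holds on the rhombus spanned by these points, which contains the disc $|\zeta|\le q^{-1/2}$.

Apply this inequality to one coordinate at a time. For $|\zeta|=q^{-1/2}$, the map $Y\mapsto\sum_j\zeta^jY^{(j)}$ is then a contraction in the norm $(\mathbb E\|Y\|_q^q)^{1/q}$. Cauchy's formula on this circle gives

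$$(\mathbb E\|Y^{(j)}\|_q^q)^{1/q}\le q^{j/2}(\mathbb E\|Y\|_q^q)^{1/q}.\tag{14}$$

Now let $F\le\Sigma$. By continuity we may assume $F>0$. Choose Hermitian contractions $W(x)$ with $\mathrm{Tr}\,F^{(j)}W=\|F^{(j)}\|_1$, and put

$$Y=\Sigma^{1/(2q)}W\Sigma^{1/(2q)},\qquad\tilde F=\Sigma^{-1/(2q)}F\Sigma^{-1/(2q)} .$$

Then $\mathbb E\|F^{(j)}\|_1=\mathbb E\,\mathrm{Tr}\,\tilde FY^{(j)}$ and $\|Y\|_q\le(\mathrm{Tr}\,\Sigma)^{1/q}$. The operator $\tilde F$ has the same spectrum as $F^{1/2}\Sigma^{-1/q}F^{1/2}$, which is at most $F^{1-1/q}$ by operator monotonicity. Thus $\mathrm{Tr}\,\tilde F^{q/(q-1)}\le\mathrm{Tr}F$. Hölder's inequality and (14) prove (12). ∎

**Sampling estimate.** Let $x_1,\dots,x_{N'}$ be independent variables, each taking every one of its values with probability at least $1/\kappa$. Let $f(x)$ be density operators with $\lambda(f)\le2^\Delta$, and write $f^S=\mathbb E[f|x_S]$. If $S$ is a uniformly random set of size $\ell$ and $N'/\ell\ge\kappa^2(2\kappa)^{\Delta/\ell}$, then

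$$\mathbb E_S\,\lambda(f^S)\le4^\ell .\tag{15}$$

*Proof.* Let $\mathbb E_i$ average over $x_i$. Consider the orthogonal (Efron–Stein) decomposition $f=\sum_Gf_G$, where

$$f_G=\prod_{i\in G}(1-\mathbb E_i)\prod_{i\notin G}\mathbb E_i\;f .$$

The numbers $\nu_G=\mathbb E\|f_G\|_1$ satisfy $\nu_G\le2^{|G|}$.

Choose $\Sigma\ge f$ with trace at most $2^\Delta$, and work on its support. Hölder's inequality gives $\|X\|_1^2\le\mathrm{Tr}\,\Sigma\cdot\|\Sigma^{-1/4}X\Sigma^{-1/4}\|_2^2$. By orthogonality,

$$\sum_G\nu_G^2\le2^\Delta\,\mathbb E\,\mathrm{Tr}\big[\Sigma^{-1/2}f\,\Sigma^{-1/2}f\big]\le2^\Delta .$$

The average $\bar\nu_j$ over sets of size $j$ is therefore at most $2^j$, and also at most $\big(2^\Delta/\binom{N'}j\big)^{1/2}$.

Every value of $f^S=\sum_{G\subseteq S}f_G$ is bounded by the operator $\sum_{G\subseteq S}\sum_{x_G}|f_G(x_G)|$. Hence

$$\mathbb E_S\,\lambda(f^S)\le\sum_{j=0}^\ell\binom\ell j\kappa^j\bar\nu_j .$$

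If $(2\kappa)^j\le2^\ell$, the first bound on $\bar\nu_j$ gives $\kappa^j\bar\nu_j\le2^\ell$. Otherwise $\binom{N'}j\ge(N'/\ell)^j\ge\kappa^{2j}2^\Delta$, and the second bound gives $\kappa^j\bar\nu_j\le1$. Summing proves (15). ∎

We now bound Eve's information about the final key. Besides all $z,\theta,c$, we give her both outcomes $o_i=(a_i,b_i)$ for every $i\in T$. She can then compute $S$ and the error string $k+\hat k$. Bob's decision in step 3 depends only on this string and $L$, so it tells her nothing new.

Fix $T$, a set $S\subseteq T$ of size $\ell$, and the vectors $z_i$ for $i\notin S$. Define

$$F_S(x_S)=\bigoplus_{o_T\text{ selecting }S}\mathbb E\big[\omega(o_T|x)\,\big|\,x_S,z_{S^c}\big],$$

where the outcomes outside $T$ have been summed over. Given $z_S$ and $k$, Eve's unnormalized state on the event that $S$ is selected is $g(z_Sh_k)$. Here $g=\mathcal NF_S$, and $h_k$ acts round by round.

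Let $P_S=\mathbb E\,\mathrm{Tr}F_S$, with $x_S$ uniform. Denote by $\langle\cdot\rangle$ the average over $T,z,\theta,c$. Different choices of $S$ are exclusive events, so $\langle\sum_SP_S\rangle\le1$.

To bound $\lambda(F_S)$, put $R=T\setminus S$ and

$$f_R(x_{R^c})=\bigoplus_{o_R}\mathbb E\big[\omega(o_R|x)\,\big|\,x_{R^c},z_R\big].$$

By (5), these are density operators with $\lambda(f_R)\le d^{2m}$. There are $(2d)^\ell$ passing values of $o_S$, and $\omega(o_T|x)\le\omega(o_R|x)$. Thus $\lambda(F_S)\le(2d)^\ell\lambda(f_R^S)$.

Given $z,\theta,c$, the settings $x_i$ are independent, and each value has probability at least $((1-r)/2)^d\ge1/\kappa$. If $S$ is uniform within a uniform $T$, then given $R$ it is uniform within $R^c$. Our choice of $N$ allows us to apply (15) with $\Delta=2nm$, and so

$$\Big\langle\sum_S\lambda(F_S)\Big\rangle\le\binom m\ell(8d)^\ell\le\Big(\frac{ed^2}4\Big)^\ell\le d^{2\ell}.\tag{16}$$

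It remains to use $L$ as a linear-code extractor [27]. At most $2^{0.812\ell}$ binary strings have weight at most $\ell/4$, and $L$ has $0.185\ell$ rows. Except with probability $2^{-0.003\ell}$, every nontrivial combination of its rows therefore has weight greater than $\ell/4$. Fix such an $L$.

Under $z_S\mapsto z_Sh_k$, a monomial of degree $j$ is multiplied by $(-1)^{u\cdot k}$ for some $u\in\mathbb F_2^\ell$ of weight at most $j$. If $j\le\ell/4$, then either $u=0$ or $u$ lies outside the row space of $L$. In the second case the sign averages to zero on each set $\{k:Lk=s\}$. In both cases the monomial contributes nothing that depends on $s$.

By the triangle inequality, the trace distance from a state in which $Lk$ is uniform and independent of Eve is at most $\sum_{j>\ell/4}\mathbb E\|g^{(j)}\|_1$ on the event considered. The map $\mathcal N$ averages over some coordinates and multiplies the others by $r$. Hence $\mathbb E\|g^{(j)}\|_1\le r^j\,\mathbb E\|F_S^{(j)}\|_1$.

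Using (12), $r\sqrt q\le\frac12$, Hölder's inequality and (16), we find that the total trace distance is at most

$$\sum_{j>\ell/4}2^{-j}\,\Big\langle\sum_SP_S^{1-1/q}\lambda(F_S)^{1/q}\Big\rangle\le2^{-\ell/4}d^{2\ell/q}=2^{-\ell/20}.\tag{17}$$

This bound concerns $L_1k$, $L_2k$ and $L_3k$ jointly. The key $L_3k$ therefore remains secret after the other two are announced, with trace-distance error $2^{-\Omega(\ell)}$. Since $N/\ell$ depends only on $d$, the rate is positive. This proves (B).

The rate obtained in this way is extremely small, namely $2^{-O(d^2\log d)}$. The sparse sampling is needed only because of memory. If the devices measure separate systems in each round, with an arbitrary joint source state, then $f_R$ is constant and $N=m$ suffices.

### Announced settings

In Refs. [3,4], and in standard device-independent protocols, the settings are made public. Farkas *et al.* showed that such protocols fail for some nonlocal two-qubit states [28]. We use their method of bounding the intrinsic information, with a different attack. If Eve can process her data so that $a$ and $b$ are independent given the result and the settings, then no public discussion yields a key [28,29].

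Let Alice's measurements be projective. They may be taken to have rank one, since coarser outcomes can be computed from finer ones. For given settings, let $Q(a,b)$ be the distribution on $|\psi\rangle$, with Bob's marginal $Q(b)$. Put $s=\lfloor\sqrt d\rfloor+1$. In each round Eve uses one of two strategies.

1. With probability $\pi$ she sends $|\psi\rangle$ and gives Alice's device a uniformly random list $\Lambda$ of $s$ outcomes. Both devices measure honestly, but Alice's replaces any outcome outside $\Lambda$ by a uniform element of $\Lambda$.
2. With probability $1-\pi$ she prescribes all outcomes in advance, drawing them independently from the honest marginals.

Averaged over $\Lambda$, the first strategy has visibility $(s-1)/(d-1)$. The attack therefore reproduces the statistics of $\varrho_V$ exactly, with $V=\pi(s-1)/(d-1)$.

In the first case Eve records $\Lambda$. Given $\Lambda$, the probability of $(a,b)$ with $a\in\Lambda$ is

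$$Q(a,b)+\frac1s\sum_{a'\notin\Lambda}Q(a',b).\tag{18}$$

In the second case she knows $(a,b)$ once the settings are announced. She replaces this knowledge by a list $\Lambda\ni a$, in such a way that the triple $(a,b,\Lambda)$ receives the additional probability

$$\pi\binom ds^{-1}\sum_{a'\in\Lambda\setminus\{a\}}Q(a',b).\tag{19}$$

With the remaining probability she records $(a,b)$. The sum of (19) over lists is at most $\pi s(s-1)Q(b)/(d(d-1))$, while the available probability is $(1-\pi)Q(b)/d$. The replacement is thus possible whenever $\pi\le(d-1)/(d-1+s(s-1))$.

Given the record $\Lambda$, Eqs. (18) and (19) combine into a distribution on $a\in\Lambda$ and $b$ that is proportional to

$$\sum_{a'\in\Lambda}Q(a',b)+\frac1s\sum_{a'\notin\Lambda}Q(a',b).$$

This does not depend on $a$, so $a$ and $b$ are independent. They are also independent given the record $(a,b)$. Since $d\le s^2$, no key exists for any

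$$V\le\frac1{2\sqrt d+3}\le\frac{s-1}{d-1+s(s-1)} .\tag{20}$$

For generalized measurements, absorb a factor $0.02$ of the visibility into Alice's measurement. It becomes a mixture of projective measurements [17], and Eve chooses the component herself. This proves (C).

In summary, the least visibility at which single-pair measurements on the state (1) yield a device-independent key lies between constant multiples of $(\log d)/d$ and $(\log d)^2/d$. With announced settings it is at least of order $d^{-1/2}$. Bell violation and security thus set in within a logarithmic factor of each other when the settings are private, and are separated by a power of $d$ when they are public. We have not closed the remaining logarithmic gap, nor obtained a practical rate against devices with memory.
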